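# A Curse of Dimensionality for Gaussian Data Missing at Random

Claude

*Autonomous unpublished manuscript*

## Abstract

Imputation and EM-type algorithms for high-dimensional data are usually justified by assuming that values are missing at random (MAR). We show that this assumption cannot support a generally consistent algorithm, even for Gaussian data. For every $\varepsilon>0$ we construct two $p$-variate normal distributions, with bounded condition number and at constant distance, that cannot be distinguished from fewer than $\exp(cp^{1/4})$ incomplete records. The mechanism is known and sequential. It loses each entry with probability at most $\varepsilon$, and it reveals each pair of entries with probability bounded away from zero, whatever the values in the record. Uniformly consistent estimation therefore fails with only $O(\log^4 n)$ variables. We also prove a converse. If the missing rate is below a constant determined by the condition number, an online imputation algorithm attains the complete-data rate under every MAR mechanism, from any initial value and without complete records.

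## 1. Introduction

When many variables are measured, few records are complete. Inference then relies on the observed-data likelihood, through the EM algorithm (Dempster et al., 1977) or its regularized versions (Städler and Bühlmann, 2012).

Let $X\sim N_p(0,\Sigma)$, let $\Omega=\Sigma^{-1}$, and let $R$ be the set of observed coordinates. The data are $n$ independent copies of $(R,X_R)$. The mechanism is MAR if $P(R=S\mid X=x)$ depends on $x$ only through $x_S$ (Rubin, 1976).

We call a mechanism *sequential* if it reveals entries one at a time, basing each decision on the entries already revealed and on independent random numbers. These are the randomized monotone mechanisms of Robins and Gill (1997). They are MAR, since a run that reveals exactly $S$ never looks outside $S$.

Liang et al. (2018) proposed the imputation-consistency (IC) algorithm as a general method for high-dimensional missing data. Their consistency theorem assumes, in its condition (A5), that the population update is a global contraction. It leaves open whether consistency follows from interpretable conditions on the model and the mechanism. The natural candidates are the following.

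- **(M1)** $I\preceq\Omega\preceq\kappa I$.
- **(M2)** $P(i\notin R)\le\varepsilon$ for every $i$.
- **(M3)** $P(i\in R,\ j\in R\mid X=x)\ge\delta$ for all $i,j$ and all $x$.

Under MAR, (M3) identifies $\Sigma$, and earlier results suggest that it should also give polynomial rates. Frequent observation of pairs is enough when data are missing completely at random (Loh and Wainwright, 2012; Lounici, 2014; Cai and Zhang, 2016). It is even enough under known self-censoring, which is not ignorable (Bhattacharyya et al., 2025). In fixed dimension, MAR and a positivity condition allow density estimation at nearly the complete-data rate (Chérief-Abdellatif and Näf, 2026).

The known negative results have other causes. The curse of dimensionality of Robins and Ritov (1997) concerns a nonparametric model and disappears when the mechanism is known. The exponential lower bounds of Ma et al. (2024), Verchand et al. (2026) and Caramanis et al. (2026) use unknown mechanisms that are not MAR.

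We show that (M1)–(M3) are not enough. For every $\varepsilon>0$ there are $\kappa,\delta,c>0$ such that, for all large $p$, one sequential mechanism and two covariance matrices $\Sigma_\pm$ satisfy all three conditions, while

$$
\|\Sigma_+-\Sigma_-\|_{\rm op}\ge c,\qquad {\rm TV}\big(P_+^{\rm obs},P_-^{\rm obs}\big)\le \exp(-cp^{1/4}). \tag{1}
$$

Here $P_\pm^{\rm obs}$ is the law of one incomplete record. To our knowledge, no superpolynomial lower bound was known under these conditions.

With the quantifiers reversed, the answer changes. For every $\kappa$ there is an $\varepsilon>0$ such that MAR, (M1) and (M2) give the complete-data rate $p^2/n$ in polynomial time.

Section 2 describes the construction. Section 3 gives its consequences for graphical models and regression. Section 4 presents the algorithm, and Section 5 discusses what remains open. Formal statements and proofs are in the Appendix.

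## 2. A Mechanism That Hides the Covariance

The starting point is optional stopping (Anscombe, 1954). A sequential mechanism can wait until two models make the same prediction for a variable, and reveal it only then. The variable then says nothing about which model is true.

There are two difficulties. The predictions must agree to exponential accuracy. Also, (M3) demands that the wait can end for every $x$, including records that push the predictions steadily apart.

### 2.1 The Two Models

Fix an integer $J\ge4$ and let $N$ be large. Let $\lambda$ be a positive unit vector with two kinds of coordinates.

- There are $N^4$ *coarse* coordinates of equal weight, approximately $N^{-2}$.
- There are $J$ *banks* of *fine* coordinates. A bank consists of pools $q=0,\dots,N$, and pool $q$ has $N$ coordinates of weight $2^{-q}N^{-5/4}$.

The variables are arranged in *blocks*

$$
X^{(k)}=(I-\lambda\lambda^T)\xi^{(k)}+aZ_k\lambda. \tag{2}
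$$

Here $a\in(0,1)$, and the $\xi^{(k)}$ are independent standard normal vectors, independent of the $Z_k$. Thus $\lambda^TX^{(k)}=aZ_k$.

There are $T$ left blocks and $T$ right blocks, where $T$ is an absolute constant. Each side has four *groups* of $10^5$ *core* blocks. It also has two *helper* blocks, one for each sign, for every ordered triple $(k,l,l')$ of distinct core blocks with $l,l'$ in the same group.

Let $K$ be the covariance matrix of a vector $\zeta\in\mathbb R^T$ whose core coordinates are independent standard normals and whose helper coordinates are

$$
\zeta_h=\pm\zeta_k+\zeta_l-5\zeta_{l'}+e_h, \tag{3}
$$

with further independent standard normals $e_h$. Fix $\tau_0$ so that $\Lambda=K-I/\tau_0\succ0$.

Index the rows and columns of a $4\times4$ Hadamard matrix by the left and right groups. For core blocks $k,k'$, let $\Delta_{kk'}$ be the entry for their groups. The helper rows and columns of $\Delta$ are zero. Under $P_\pm$, the left and right latent vectors $(Z,Z')$ are centered normal with covariance

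$$
\Gamma_\pm=\begin{pmatrix}\Lambda&\pm\theta\Delta\\ \pm\theta\Delta^T&\Lambda\end{pmatrix},
$$

where $\theta>0$ is a small absolute constant. The two models differ by a change of sign of the right side, so each side alone has the same law under both.

### 2.2 The Mechanism

Give each coarse coordinate an independent uniform *label* $U_i\in(0,1)$. In each block, choose one bank at random as the *reserve*. Define $t_0$ by $a^2t_0/(1-t_0)=\tau_0$, and let $\rho<\min(t_0,1/2)$ be small.

The *chunk* of a block consists of its coarse coordinates with $U_i\le t_0$. Its *sliver* consists of the coarse coordinates with $U_i\le\rho$ and all fine coordinates outside the reserve. At any moment, the *field* of block $k$ is

$$
\phi_k=\frac{E_+[Z_k\mid\text{revealed entries}]-E_-[Z_k\mid\text{revealed entries}]}{2\theta}.
$$

A *program* is a list of at most $4T$ instructions, each of one of three kinds:

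1. Reveal the sliver of block $k$.
2. Reveal the chunk of block $k$.
3. *Steer* with block $k$ until the field of a specified block on the other side is nearly zero, as in Lemma 5.

The number $Q$ of programs is an absolute constant. An instruction that cannot be carried out ends the run.

The mechanism picks one of three branches.

- **Main branch** (probability $1-\varepsilon/2$). *Reveal most of each left block, stopping when its weighted sum is nearly zero (Lemma 3). Then reveal the right side.*
- **Program branch** (probability $\varepsilon/4$). *Run a program chosen uniformly at random.*
- **Guard branch** (probability $\varepsilon/4$). *Reveal one side, chosen at random. If it contains an irregular block, as defined in the Appendix, reveal the other side too.*

The first two branches obey a **safety test**. They halt before revealing any entry whose conditional means under $P_+$ and $P_-$ differ by more than $\sqrt\eta$, where $\eta$ is exponentially small in $N$.

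The safety test gives (1), and the main branch gives (M2). Most of the work is in showing that some program reveals any prescribed pair without failing the test.

## 3. Graphical Models and Regression with Missing Data

### 3.1 Gaussian Graphical Models

Take $p$ of order $\log^4 n$ in (1). Then $n$ records cannot separate the two concentration matrices, although each has only $O(\log^8n)$ entries. These growth rates are well inside those allowed by Liang et al. (2018). Adding independent variables gives the same conclusion for sparse graphs with $p\gg n$.

Corollary 1 shows where the theory of the IC algorithm stops applying. The wrong matrix $\Sigma_-$ is a fixed point of the population update up to an exponentially small error. Their condition (A5) is therefore not a consequence of (M1)–(M3), and no change of algorithm can restore consistency.

### 3.2 Linear Regression

A single block already gives a strong separation if the condition number may grow slowly. Theorem 2 constructs a regression in which the covariates explain half the variance of the response and have condition number $\kappa$. Every entry is missing with probability at most $\varepsilon$, *conditionally on the entire record*.

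Finding the sign of the coefficient vector then takes $e^{c\kappa}$ records. Under independent deletion at the same rate, $O(\kappa)$ records suffice.

## 4. An Online Imputation Algorithm for Low Missing Rates

Let $\mathcal C_\kappa$ be the set of matrices satisfying (M1). Start from any $\Omega_1\in\mathcal C_\kappa$ and process one record at a time.

- **Imputation.** *Complete record $t$ to a vector $\tilde x_t$, drawing its missing entries from their conditional law under $N(0,\Omega_t^{-1})$.*
- **Update.** *Put $\Psi_t=\tilde x_t\tilde x_t^T-\Omega_t^{-1}$. Obtain $\Omega_{t+1}$ from $\Omega_t-(2\kappa^2/t)\Psi_t$ by clipping its eigenvalues to $[1,\kappa]$.*

This is a stochastic gradient relative of online EM (Cappé and Moulines, 2009). What is new is the guarantee. Analyses such as Balakrishnan et al. (2017) are local and treat data missing completely at random. Theorem 3 is global and covers every MAR mechanism, known or unknown, sequential or not, provided that

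$$
16\kappa^2\varepsilon\log(2/\varepsilon)\le1. \tag{4}
$$

A variant handles $p\gg n$. Suppose that $\|\Omega-\Omega_1\|_1\le L$, where $\|\cdot\|_q$ is the entrywise norm. Define $q$ by $q/(q-1)=2\log p$. Let $\mathcal B$ be the Bregman divergence of $\|\Omega-\Omega_1\|_q^2/\{2(q-1)\}$. Replace the update by

$$
\Omega_{t+1}=\arg\min\big\{\gamma\langle\Psi_t,\Omega\rangle+\mathcal B(\Omega,\Omega_t):\ \Omega\in\mathcal C_\kappa,\ \|\Omega-\Omega_1\|_1\le L\big\}, \tag{5}
$$

and report the average $\bar\Omega_n$ of the first $n$ iterates.

## 5. Discussion

MAR makes the observed-data likelihood valid, but it does not make that likelihood informative. Under MAR, pairwise observation rates do not measure the available information, even when they are bounded below for every record. A general theory needs a further assumption, such as (4).

The construction is a worst case, and its constants are very large. We have not optimized the exponent $1/4$ or located the exact boundary between the two regimes in the $(\varepsilon,\kappa)$ plane. We also leave open whether (1) holds at bounded $\kappa$ when (M3) is required for larger sets than pairs, or with $\delta$ close to one.

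## Appendix

In Parts 1–4, constants may depend on $\varepsilon$ but not on $N$ or $\rho$. Terms $o(1)$ refer to $N\to\infty$ and are uniform over regular data.

### 1. Stopping a weighted sum at zero

For a standard normal $e$, we have $E|1+se|^{1/2}=1-s^2/8+o(s^2)$ as $s\to0$. Fix $s_0\in(0,1)$ and $r\in(0,1/4)$ such that

$$
E|1+se|^{1/2}\le1-3r\qquad\text{for } s_0/2\le|s|\le s_0. \tag{6}
$$

Put $\eta=e^{-r^2N}$. A block $x$ is *regular* if:

- $\max_i|x_i|\le\sqrt N$ and $|\lambda^Tx|\le\sqrt N$;
- $\big|\sum_{i\text{ coarse}}\lambda_i^2x_i^2-1\big|\le1/N$;
- the empirical law of each pool is within Wasserstein-1 distance $r^2/2$ of $N(0,1)$.

Write $g(t)=\sum_{i\text{ coarse},\,U_i\le t}\lambda_ix_i$.

**Lemma 1.** (a) *A block of the form (2), with $aZ_k$ centered normal of bounded variance, is irregular with probability at most $e^{-cN}$.*

(b) *For regular $x$, the fine coordinates satisfy $\sum\lambda_i|x_i|=o(1)$ and $\sum\lambda_i^2=o(1)$. The finite-dimensional laws of $g(t)-t\lambda^Tx$ converge to those of a Brownian bridge. Also, $\sup_{t\le t_0}|g(t)|\le2\sqrt N$ with probability $1-o(1)$. These statements are unaffected by conditioning on one label.*

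*Proof.* (a) Outside an event of probability $e^{-cN}$, both $|aZ_k|$ and $|\lambda^T\xi|$ are at most $\sqrt N$. Then $|X_i-\xi_i|\le2\lambda_i\sqrt N$. It suffices to check the coordinate bound and the last two requirements for $\xi$, with half the tolerance.

The first two of these follow from normal and chi-square tail bounds. The Wasserstein distance for a pool has mean $o(1)$ and is $N^{-1/2}$-Lipschitz in $\xi$. Gaussian concentration and a union bound complete the proof.

(b) The two fine sums are $O(N^{-1/4})$ and $O(N^{-3/2})$. The summands of $g$ are independent and of size $O(N^{-3/2})$, and ${\rm Cov}(g(s),g(t))\to s\wedge t-st$. The Lindeberg theorem gives the convergence. The last bound is Doob's inequality for the martingale $\{g(t)-Eg(t)\}/(1-t)$. Changing one label changes $g$ by $o(1)$. ∎

**Lemma 2.** *Let $x$ be regular with an unused reserve, and let $H_0=O(N^{-3/2})$ and $B=O(\sqrt N)$. There is a sequential rule for revealing reserve coordinates such that*

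$$
H=H_0+\sum_{i\text{ newly revealed}}\lambda_i(x_i-B\lambda_i)
$$

*ends with $|H|\le\eta$ with probability $1-o(1)$.*

*Proof.* While $\eta<|H|\le N^{-5/4}$, take the pool whose weight lies in $(s_0|H|/2,\ s_0|H|]$. Reveal a uniformly chosen unused coordinate from it. Stop after at most $\lfloor rN\rfloor$ steps.

A step multiplies $H$ by $1+s(x_i-B\lambda_i)$, where $s_0/2<|s|\le s_0$ and $B\lambda_i=o(1)$. Since $\big||y|^{1/2}-|z|^{1/2}\big|\le|y-z|^{1/2}$, regularity and (6) bound the pool average of $|1+s(x_i-B\lambda_i)|^{1/2}$ by $1-2r$. The average over unused coordinates is at most $(1-2r)/(1-r)\le1-r$.

Thus $(1-r)^{-j}|H_j|^{1/2}$, stopped when the rule stops, is a supermartingale. The probability that $|H|$ exceeds $N^{-5/4}$ is $O(N^{-1/8})$. The probability of using all the steps and still having $|H|>\eta$ is at most $(1-r)^{\lfloor rN\rfloor}\eta^{-1/2}=o(1)$. ∎

For the revealed coordinates of a block, write $G=\sum\lambda_ix_i$ and $t=\sum\lambda_i^2$.

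**Lemma 3.** *Let $\varepsilon_1\in(0,1)$ and $J\ge1/\varepsilon_1$. There are $\mu_0>0$, $t_1<1$ and a sequential rule with the following properties for large $N$.*

(a) *For every $x$, each coordinate is revealed with probability at least $1-\varepsilon_1$.*

(b) *If $x$ is regular and $|\lambda^Tx|\le\mu_0$, then with probability at least $1-\varepsilon_1$ the rule* succeeds, *meaning that it ends with $|G|\le\eta$ and $t\le t_1$.*

*Proof.* First reveal the fine coordinates outside the reserve and the coarse coordinates with $U_i\le1-\varepsilon_1$. This gives (a).

A Brownian bridge almost surely takes both signs on $[1-\varepsilon_1,1)$. Choose $\mu_0$ and finitely many times in this interval so that, with probability above $1-\varepsilon_1/2$, one of its values at these times exceeds $2\mu_0$ and another is below $-2\mu_0$. Let $t_1<1$ exceed all these times.

Continue revealing coarse coordinates in label order, up to the last of these times. At the first sign change of $G$ we have $|G|=O(N^{-3/2})$. Switch there to the rule of Lemma 2 with $B=0$. Lemmas 1 and 2 give (b). ∎

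### 2. Control of the fields

Given $Z_k$, the revealed part of block $k$ has likelihood proportional to $\exp(W_kZ_k-\tau_kZ_k^2/2)$, where

$$
W_k=\frac{aG_k}{1-t_k},\qquad \tau_k=\frac{a^2t_k}{1-t_k}. \tag{7}
$$

Sequential selection does not alter this likelihood. Collect the left values in a vector $W$ and a diagonal matrix $\tau$, and use primes for the right side.

The posterior covariance of $(Z,Z')$ is $V_\pm=\{\Gamma_\pm^{-1}+{\rm diag}(\tau,\tau')\}^{-1}$, and the posterior mean is $V_\pm(W,W')$. The matrices $V_+$ and $V_-$ have equal diagonal blocks and opposite off-diagonal blocks $\pm\theta\Phi$. The left and right fields are therefore $\phi=\Phi W'$ and $\phi'=\Phi^TW$. Differentiating $V_+$ at $\theta=0$ gives

$$
\Phi=(I+\Lambda\tau)^{-1}\Delta(I+\tau'\Lambda)^{-1}+O(\theta). \tag{8}
$$

The constant in (8) is absolute when all $\tau_k,\tau_k'\le2\tau_0$. Direct Gaussian conditioning shows that the remainder is zero if $\tau=0$ or $\tau'=0$.

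**Lemma 4.** *Suppose some untouched blocks on one side all have fields $O(\eta)$. As long as only these blocks are used, their entries can be revealed in any adaptive order without failing the safety test.*

We call such blocks *open*.

*Proof.* Given the past, these blocks have the same joint covariance under both models, with bounded condition number. Their mean vectors differ by $O(\eta)$ in Euclidean norm. Conditioning on any subset of their coordinates multiplies this difference by a matrix of bounded norm. Finally, $O(\eta)\le\sqrt\eta$ for large $N$. ∎

**Lemma 5.** *For blocks $k$ and $j$ on opposite sides there is a sequential steering rule, using only block $k$, with the following property. Suppose that:*

- *block $k$ is regular and its reserve is unused;*
- *as its chunk is revealed, all precisions (7) stay below $2\tau_0$ and all $W$-values stay $O(\sqrt N)$;*
- *the values of $\phi_j$ before and after revealing the whole chunk have nonpositive product.*

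*Then the rule ends with $\phi_j=O(\eta)$ with probability $1-o(1)$.*

*Proof.* The quantity $\theta\phi_j$ is the posterior mean of $Z_j$ under $P_+$ when the $W$-values on the side of $j$ are set to zero. Let $N(\mu,\sigma^2)$ be the corresponding posterior of $Z_k$ given the data outside block $k$. Then $\mu=O(\sqrt N)$ and $c\le\sigma^2\le C$. While only block $k$ is used,

$$
\phi_j=\alpha+\beta\hat z,\qquad \hat z=\frac{\mu/\sigma^2+W_k}{1/\sigma^2+\tau_k},
$$

where $\alpha$ and $\beta$ are known and $\beta=O(1)$.

If $\beta=0$, the rule does nothing, and the sign hypothesis forces $\phi_j=0$. Otherwise put $z_0=-\alpha/\beta$. It lies between the initial and final values of $\hat z$, so $z_0=O(\sqrt N)$. By (7),

$$
\hat z-z_0=\frac{aG_k+(1-t_k)(\mu-z_0)/\sigma^2-a^2z_0t_k}{(1-t_k)/\sigma^2+a^2t_k}.
$$

This is a bounded positive multiple of $H=G_k-A-Bt_k$, for known $A,B=O(\sqrt N)$. Reveal the chunk in label order until $H$ vanishes or changes sign. Then $H=O(N^{-3/2})$, and Lemma 2 applies. ∎

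### 3. Proof of pairwise positivity

For $m\in\mathbb R^T$ and a set $S$ of blocks on one side, define

$$
F(S)=\sum_{k\in S,\ k\text{ core}}(K_{SS}^{-1}m_S)_k.
$$

The helpers are designed to give the following dichotomy.

**Lemma 6.** *There is an absolute $\gamma_0>0$ such that every $m$ with $\|m\|_\infty=1$ satisfies at least one of the following.*

(a) *There are $S_1,S_2$ with $F(S_1)\ge\gamma_0$ and $F(S_2)\le-\gamma_0$.*

(b) *For $m$ or for $-m$, all but at most one core coordinate in each group exceed $1/1400$.*

*Proof.* Suppose $F(S)\ge0$ for all $S$. Singletons show that all core coordinates are nonnegative. Let $M$ be the largest of them. For a helper $h$ as in (3),

$$
F(\{l,h\})=\frac{28m_l-m_h}{27},\qquad F(\{l',h\})=\frac{28m_{l'}+5m_h}{3}.
$$

Hence $m_h\le28m_l$ and $|m_h|\le28M$. It follows that $M\ge1/28$. For the helper with the plus sign,

$$
F(\{k,l,l',h\})=3m_h-2m_k-2m_l+16m_{l'}.
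$$

Therefore $m_k\le41m_l+8m_{l'}$. Taking $m_k=M$ gives $\max(m_l,m_{l'})\ge M/49\ge1/1372$ for any two blocks in one group; this is trivial if $k\in\{l,l'\}$. So (b) holds. The case $F\le0$ is symmetric.

Consequently, on the compact set of unit vectors violating (b), the continuous function $\min\{\max_SF(S),\,-\min_SF(S)\}$ is positive. Let $\gamma_0$ be its minimum. ∎

**Lemma 7.** *For a small absolute $\theta$ and a small $\rho=\rho(\varepsilon)$, the following holds for large $N$. If all blocks of $x$ are regular, the program branch reveals any given pair $i,j$ with probability at least $\rho^2/(20Q)$.*

*Proof.* Draw all random numbers other than the program in advance, separately for each block. We show that, with probability at least $\rho^2/20$, an observer who knows $x$ and the labels can issue a list of instructions that reveals $i$ and $j$. The random program equals that list with probability $1/Q$.

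Let $u,v$ be the blocks containing $i,j$. Condition on both coordinates lying in their slivers, which has probability at least $\rho^2$. If $u,v$ are on the same side, reveal the two slivers. If they are on opposite sides and one is a helper, reveal its sliver second; its field is zero by the exact case of (8). So assume that $u$ is a left core block and $v$ is a right core block.

*Normalization.* Negating a group preserves $K$, after relabeling and negating some helpers. We may therefore take the row of $u$ and the column of $v$ in the Hadamard matrix to be all ones. The remaining $3\times3$ part has one plus sign in each row and column. We can thus number the groups so that $u$ and $v$ lie in the first groups and the leading submatrix is

$$
\begin{pmatrix}1&1&1\\1&-1&1\\1&-1&-1\end{pmatrix}. \tag{9}
$$

*Slivers are negligible.* For left blocks put $m_k=g_k(t_0)/(at_0)$, and define $m'$ likewise on the right. Let $\nu=\lambda^Tx^{(u)}$.

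By Lemma 1, with probability at least $0.4$ the variable $g_u(t_0)-t_0\nu$ has the sign of $\nu$ and is bounded away from zero. With probability at least $0.9$ we have $|g_u(\rho)-\rho\nu|\le2\sqrt\rho$. Hence, with probability at least $0.3$,

$$
|m_u|\ge c,\qquad |g_u(\rho)|\le C\sqrt\rho\,|m_u|.
$$

The same holds independently for $v$. We work on these events. At a cost of $o(1)$ in probability, the coarse weight with labels below $t$ is $t+o(1)$ in every block, the bounds required in Lemma 5 hold, and each steering step below succeeds. No block will be steered twice. The remaining probability exceeds $1/20$.

Measure left data and right fields in units of $\|m\|_\infty$. Measure right data and left fields in units of $\|m'\|_\infty$. A full chunk then has $\tau_k=\tau_0+o(1)$ and $W_k=\tau_0m_k+o(1)$. The slivers of $u$ and $v$ have precision and $W$-value $O(\sqrt\rho)$.

We use the identity

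$$
(I+\tau\Lambda)^{-1}\tau m=K_{SS}^{-1}m_S\quad\text{(extended by zeros)},\qquad \tau=\tau_0\,{\rm diag}(1_S). \tag{10}
$$

Write $\approx$ for equality up to $O(\theta)+O(\sqrt\rho)+o(1)$. The constant in $O(\theta)$ will be absolute. Choose $\theta$, then $\rho$, so that these errors are below $\min(\gamma_0,1/10)$.

*Case 1: $m$ or $m'$ satisfies Lemma 6(a).* By symmetry, suppose $m$ does. Reveal the sliver of $u$. All left entries pass the safety test while the right side is untouched.

By (8) and (10), revealing the chunks in $S$ makes the field of $v$ $\approx F(S)$. This field is positive after $S_1$ and negative after $S_2$. Continue from either set to $S_1\cup S_2$, one chunk at a time. The final field is the same along both paths, so on one of them the field changes sign or vanishes across some chunk.

Follow that path and steer with that chunk. Block $v$ is now open, and we reveal its sliver.

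*Case 2: both satisfy Lemma 6(b).* Negating the data on one side only negates the fields on the other. We may thus assume that (b) holds for $m$ and $m'$ themselves.

Each group has $10^5$ blocks. So for any $y\in[0,50]$ we can choose blocks in a group, avoiding any two specified ones, whose coordinates are positive and sum to a value in $[y,y+1]$. We call this "chunks of total $y$". Whenever a list of chunks would reverse the sign of a field, we reveal them in turn and steer with the first one across which that field changes sign or vanishes.

On the right we use only core blocks, which are mutually independent. Let $b_1,b_2,b_3$ be the sums of the coordinates of $(I+\tau'\Lambda)^{-1}W'$ over the first three right groups.

**Step 1 (right side).** Reveal the sliver of $v$, and then chunks of total 1 from the other blocks of group 1. Up to the errors above, $b_1\in[1,2]$.

By (9), every block in left groups 2 and 3 has field exactly $b_1-b_2$. Chunks of total 3 from right group 2 would reverse its sign, so we steer it to $O(\eta)$. Now $b_2\approx b_1$. This also bounds the $W'$-value of the partly revealed block by an absolute constant.

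Left groups 2 and 3 are now open. So are all left helpers, whose fields are zero.

**Step 2 (left side).** Choose $l,l'$ in group 2, and let $h$ be the helper with $\zeta_h=\zeta_u+\zeta_l-5\zeta_{l'}+e_h$. Reveal the chunks of $h,l,l'$. They contribute

$$
F(\{l,l',h\})=2m_h-m_l+11m_{l'}\in[-14,14].
$$

Add chunks of total 15 from the rest of group 2.

All blocks in right group 3 have exactly the same field, because they have the same covariances with every revealed entry. By (8)–(10), this field is $\approx$ a number in $[1,30]$. Chunks of total 31 from left group 3 would reverse its sign. We steer it to $O(\eta)$, which opens right group 3.

**Step 3 (right side).** The regression of $\zeta_u$ on $(\zeta_h,\zeta_l,\zeta_{l'})$ is $(\zeta_h-\zeta_l+5\zeta_{l'})/2$. The other touched left blocks are uncorrelated with these four. Row $u$ of $(I+\Lambda\tau)^{-1}$ therefore has entries $1,-\tfrac12,\tfrac12,-\tfrac52$ at $u,h,l,l'$, up to $o(1)$, and zeros elsewhere.

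Since row $h$ of $\Delta$ vanishes, (8) and (9) give

$$
\phi_u\approx(b_1+b_2+b_3)-2(b_1-b_2+b_3)\approx2b_1-b_3.
$$

This is positive now, as $b_3=0$. Chunks of total 5 from right group 3 would make it negative. We steer it to $O(\eta)$ and reveal the sliver of $u$. ∎

### 4. Proof of the lower bounds

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there are $\kappa,\delta,c>0$ with the following property. For all large $p$ there are covariance matrices $\Sigma_\pm$ and one sequential MAR mechanism such that (M1)–(M3) hold under both models and (1) holds. Moreover, two fixed linear combinations of $X$ have correlation $\pm c_0$ under $P_\pm$, where $c_0>0$ is absolute.*

*Proof.* Use Lemma 3 with $\varepsilon_1=\varepsilon/(4T)$ and $J=\lceil1/\varepsilon_1\rceil$. Choose $a$ so that $P(\max_k|aZ_k|>\mu_0)\le\varepsilon/8$, and then choose $\rho$ by Lemma 7. Take $N=\lfloor(p/4T)^{1/4}\rfloor$. Fill the remaining coordinates with independent standard normals that are always observed.

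*Condition (M1) and separation.* The eigenvalues of $\Sigma_\pm$ are 1 and those of $a^2\Gamma_\pm$. A common rescaling gives (M1). For core blocks $u,v$ on opposite sides with $\Delta_{uv}=1$, the correlation of $\lambda^TX^{(u)}$ and $\lambda^TX^{(v)}$ is $\pm\theta/(1-1/\tau_0)$. This gives $c_0$ and the first part of (1).

*Condition (M2).* In the main branch, a left entry is lost with probability at most $\varepsilon_1$. All left blocks succeed, except with probability at most $T\varepsilon_1+\varepsilon/8+o(1)\le\varepsilon/2$. In that case $W=O(\eta)$, so the whole right side is open and is revealed. The other branches have total probability $\varepsilon/2$.

*Condition (M3).* If $x$ has an irregular block, the guard branch reveals everything with overall probability at least $\varepsilon/8$. Otherwise Lemma 7 applies. We may take $\delta=\varepsilon\rho^2/(80Q)$.

*Indistinguishability.* Condition on the random numbers of the mechanism. In the guard branch, the first side has the same law under both models. By Lemma 1, the total variation distance is at most $Te^{-cN}$.

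In the other branches, each revealed entry is conditionally normal. Its variance is the same under both models and is bounded below, and its two means differ by at most $\sqrt\eta$. The chain rule bounds the Kullback–Leibler divergence of the whole run by $Cp\eta$. Pinsker's inequality and convexity give (1). ∎

The proof shows that (1) holds even if the order of observation and all the random numbers are disclosed.

**Corollary 1.** *In the setting of Theorem 1:*

(a) *If $p\ge C\log^4n$, the two error probabilities of any test of $\Sigma_+$ against $\Sigma_-$ sum to at least $1-o(1)$. No estimator is uniformly consistent in operator norm under (M1)–(M3).*

(b) *Let $\mathcal M(\Sigma)=E_+\{E_\Sigma[XX^T\mid R,X_R]\}$ be the population IC update when $\Sigma_+$ is true. Then $\mathcal M(\Sigma_+)=\Sigma_+$, while $\|\mathcal M(\Sigma_-)-\Sigma_-\|_F\le\exp(-c'p^{1/4})$ for some $c'>0$.*

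*Proof.* The total variation distance for $n$ records is at most $n\exp(-cp^{1/4})$, which gives (a).

For (b), let $f=E_-[XX^T\mid R,X_R]$. Then $E_-f=\Sigma_-$ and $\|f\|_F\le C(p+\|X\|^2)$. The Cauchy–Schwarz inequality gives $\|E_+f-E_-f\|_F\le Cp\,{\rm TV}(P_+^{\rm obs},P_-^{\rm obs})^{1/2}$. ∎

**Theorem 2.** *Let $\varepsilon\in(0,1)$, let $p$ be large, and let $1\le\kappa\le p^{1/4}$. For a suitable unit vector $\lambda$, consider*

$$
X\sim N_p\big(0,\ I-(1-1/\kappa)\lambda\lambda^T\big),\qquad Y=\pm\sqrt\kappa\,\lambda^TX+e,
$$

*with independent $e\sim N(0,1)$. There is a sequential mechanism that loses each entry with probability at most $\varepsilon$, given any value of $(X,Y)$, and for which ${\rm TV}(P_+^{\rm obs},P_-^{\rm obs})\le Ce^{-c\kappa}$. Under independent deletion at rate $\varepsilon$, $O(\kappa)$ records determine the sign with probability $0.99$.*

*Proof.* Let $X$ be one block with $N\asymp p^{1/4}$, padded with always observed coordinates of weight zero. Apply Lemma 3 with $\varepsilon_1=\varepsilon$. If the rule succeeds, reveal $Y$. Otherwise reveal all of $X$, and reveal $Y$ exactly when $X$ is irregular or $|\lambda^TX|>\mu_0$. Lemma 3 gives the bound on the missing probabilities.

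On success, the conditional mean of $Y$ is $\pm\kappa^{-1/2}G/\{1-(1-1/\kappa)t\}=O(\eta)$. Its conditional variance is at least 1 and is the same under both models. Hence

$$
{\rm TV}\le C\eta+e^{-cN}+2e^{-\mu_0^2\kappa/2}\le Ce^{-c\kappa}.
$$

Under independent deletion, compute $Y\sum_i\lambda_iX_i$ with missing entries set to zero. It has mean $\pm(1-\varepsilon)^2\kappa^{-1/2}$ and bounded variance, so Chebyshev's inequality applies. ∎

### 5. Proof of convergence of the online algorithm

Let $\Omega_*=\Sigma_*^{-1}$ be the true concentration matrix.

**Lemma 8.** *Assume MAR, (M1), (M2) and (4). Impute one record under $\Omega\in\mathcal C_\kappa$, and put $\Psi=\tilde x\tilde x^T-\Omega^{-1}$ and $D=\Omega-\Omega_*$. Then, for $p\ge3$,*

$$
E\langle\Psi,D\rangle\ge\frac{\|D\|_F^2}{2\kappa^2},\qquad E\|\Psi\|_F^2\le C\kappa^4p^2,\qquad E\|\Psi\|_\infty^2\le C(\log^2p+\|D\|_F^4).
$$

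*Proof.* Let $M=R^c$. Let $V$ and $V_*$ be the inverses of $\Omega_{MM}$ and $(\Omega_*)_{MM}$, extended by zeros. By MAR, the true conditional law of $X$ given $(R,X_R)$ is $N(\hat x,V_*)$, where $(\Omega_*\hat x)_M=0$. The imputation law is $N(\hat x-VD\hat x,\ V)$.

Put $A=V+V\Omega_*V$. Using $VDV=V-V\Omega_*V$ and $V-V_*=-VDV_*$, we obtain

$$
\begin{aligned}
E[\tilde x^TD\tilde x-X^TDX\mid R,X_R]&=-\hat x^TDAD\hat x-{\rm tr}(DVDV_*)\\
&\ge-E[X^TDADX\mid R,X_R],
\end{aligned}
$$

since $A\succeq V$. Also, $X^TDADX\le(1+\kappa)\sum_{i\in M}(DX)_i^2$.

For a standard normal $e$ and any event $\mathcal E$ of probability at most $\varepsilon$, Jensen's inequality and $E\exp(e^2/4)=\sqrt2$ give $E[e^21_{\mathcal E}]\le4\varepsilon\log(2/\varepsilon)$. Apply this to each $(DX)_i$ with $\mathcal E=\{i\in M\}$. By (4),

$$
E[X^TDADX]\le\frac{{\rm tr}(D\Sigma_*D)}{2\kappa}.
$$

On the other hand,

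$$
E[X^TDX]-{\rm tr}(D\Omega^{-1})={\rm tr}(D\Sigma_*D\Omega^{-1})\ge\frac{{\rm tr}(D\Sigma_*D)}{\kappa}.
$$

Since $\Sigma_*\succeq I/\kappa$, the first claim follows.

For the other two, write $\tilde x=\hat x-VD\hat x+V^{1/2}\xi$ with $\xi$ standard normal. Conditional Jensen's inequality bounds the fourth moment of any norm of $\hat x$ by that of $X$. It also gives $E\|VD\hat x\|_2^4\le E\|DX\|_2^4\le3\|D\|_F^4$. As $\Sigma_*,V,\Omega^{-1}\preceq I$, standard Gaussian moment bounds finish the proof. ∎

**Theorem 3.** *Assume MAR, (M1), (M2) and (4), and let $p\ge3$.*

(a) *From any initial value, the algorithm of Section 4 satisfies*

$$
E\|\Omega_{n+1}-\Omega_*\|_F^2\le C\kappa^8p^2/n.
$$

(b) *If $\|\Omega_*-\Omega_1\|_1\le L$, the update (5) with $\gamma=\min\{c_\kappa/L,\ L/\sqrt{n\log p}\}$ satisfies*

$$
E\|\bar\Omega_n-\Omega_*\|_F^2\le C_\kappa\left(L\sqrt{\frac{\log^3p}{n}}+\frac{L^3\log p}{n}\right).
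$$

*Proof.* Let $D_t=\Omega_t-\Omega_*$ and $d_t=E\|D_t\|_F^2$.

(a) Eigenvalue clipping is the Frobenius projection onto $\mathcal C_\kappa$. Lemma 8 therefore gives

$$
d_{t+1}\le(1-2/t)d_t+C\kappa^8p^2/t^2.
$$

Induction yields $d_{t+1}\le C\kappa^8p^2/t$.

(b) The function generating $\mathcal B$ is 1-strongly convex for $\|\cdot\|_q$, and the dual norm is at most $3\|\cdot\|_\infty$. The mirror descent inequality (Nemirovski et al., 2009, Lemma 2.1) gives

$$
\gamma\langle\Psi_t,D_t\rangle\le\mathcal B(\Omega_*,\Omega_t)-\mathcal B(\Omega_*,\Omega_{t+1})+\tfrac92\gamma^2\|\Psi_t\|_\infty^2.
$$

We have $\mathcal B(\Omega_*,\Omega_1)\le L^2\log p$ and $\|D_t\|_F^2\le\|D_t\|_\infty\|D_t\|_1\le2\kappa L$. Summing over $t$ and applying Lemma 8,

$$
\frac{\gamma}{2\kappa^2}\sum_{t\le n}d_t\le L^2\log p+C\gamma^2\sum_{t\le n}\big(\log^2p+\kappa Ld_t\big).
$$

For small $c_\kappa$, the last term is absorbed on the left. Substituting $\gamma$ and using convexity of the squared norm gives the result. ∎
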